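\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Functional inequalities for super-Ricci flows\\ without Bochner's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kopfer and Sturm which characterizes
super-Ricci flows of metric measure spaces by local Poincar\'e, local logarithmic
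Sobolev and Harnack inequalities.

The proof is of first order: it needs no Bochner inequality, no self-improvement
theorem and no optimal transport. As a result, all the additional regularity
assumptions of the original theorem can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

A lower bound on the Ricci curvature can be read off from the heat flow in many
ways. Long lists of equivalent inequalities are given by Wang \cite{Wang} for
manifolds, and by Bakry, Gentil \& Ledoux \cite{BGL} in the $\Gamma$-calculus of
Bakry \& \'Emery \cite{BE}. On metric measure spaces, Ambrosio, Gigli \& Savar\'e
\cite{AGS14,AGS15} identified the condition RCD$(K,\infty)$ with the
$L^2$-gradient estimate. Savar\'e \cite{Sav} improved the latter to the
$L^1$-gradient estimate, from which H.~Li \cite{Li} obtained the dimension
independent Harnack inequality.

For time-dependent spaces, the role of a Ricci bound is played by Sturm's notion
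of super-Ricci flow \cite{St}. Kopfer \& Sturm constructed the heat flow on such
spaces in \cite{KS18}, and showed in \cite{KS} that each of six functional
inequalities characterizes super-Ricci flows. In their proof, each converse
implication passes through a dynamic Bochner inequality, and the logarithmic
Sobolev and Harnack inequalities rest on Kopfer's extension \cite{Ko} of
Savar\'e's self-improvement theorem. These steps call for several additional
regularity assumptions. We will avoid both steps.

\medskip

We work in the framework of the main theorem of \cite{KS}. Let $I=(0,T)$. Let $X$
be a Polish space, $m$ a finite Borel measure of full support, and
$(d_t)_{t\in I}$ complete geodesic distances inducing the topology. Put
$m_t=e^{-f_t}m$ with bounded functions $f_t$. We assume that there are constants
$L$ and $K$ such that, for all $s,t\in I$ and $x,y\in X$,
\begin{gather}
|f_t(x)-f_s(y)|\le L|t-s|+L\,d_t(x,y),\qquad
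d_t(x,y)\le e^{L|t-s|}d_s(x,y),\tag{{\bf A1.a}}\\
(X,d_t,m_t)\text{ is an RCD$(K,\infty)$-space.}\tag{{\bf A1.b}}
\end{gather}
Let $\E_t(u,v)=\int\Gamma_t(u,v)\,dm_t$ be the Dirichlet form of $(X,d_t,m_t)$ and
$\Delta_t$ its generator. By ({\bf A1.a}),
\begin{equation}\label{ellip}
\Gamma_t(u)\le e^{2L|t-s|}\,\Gamma_s(u),
\end{equation}
so all these forms have the same domain $\F\subset L^2=L^2(X,m)$, with equivalent
norms. We write $t\mapsto P_{t,s}u$ for the solution of $\partial_tu_t=\Delta_tu_t$
with $u_s=u$.

In \cite{KS}, a \emph{super-Ricci flow} is defined by any one of four conditions,
which are equivalent by \cite{KS18}: dynamic convexity of the entropy,
Wasserstein contraction, a Bochner inequality, and the $L^2$-gradient estimate
\begin{equation}\label{E3}\tag{{\bf E3}}
\Gamma_t(P_{t,s}u)\le P_{t,s}\Gamma_s(u)\qquad\text{for all }u\in\F,\ s<t.
\end{equation}
We use \eqref{E3} as the definition. The labels of the inequalities are those of
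\cite{KS}.

\subsection{Summary of the main results}

Put $\A=\F\cap L^\infty$ and $\A_+=\{u\in\A:\operatorname{ess\,inf}u>0\}$. The
inequalities below are required for all $s<t$ in $I$ and almost everywhere, with
respect to $m$ or $m\otimes m$. The function $u$ ranges over $\A$ in (ii) and
over $\A_+$ in (iii)--(v).

\begin{thm}\label{main}
Under {\rm({\bf A1.a+b})}, the following are equivalent.
\begin{enumerate}
\item[\bf(i)] $(X,d_t,m_t)_{t\in I}$ is a super-Ricci flow.
\item[\bf(ii)] One, or equivalently both, of the local Poincar\'e inequalities:
\begin{align}
P_{t,s}(u^2)-(P_{t,s}u)^2&\le 2(t-s)\,P_{t,s}\Gamma_s(u),\label{E7}\tag{{\bf E7}}\\
P_{t,s}(u^2)-(P_{t,s}u)^2&\ge 2(t-s)\,\Gamma_t(P_{t,s}u).\label{E8}\tag{{\bf E8}}
\end{align}
\item[\bf(iii)] One, or equivalently both, of the local logarithmic Sobolev
inequalities:
\begin{align}
P_{t,s}(u\log u)-P_{t,s}u\,\log P_{t,s}u
 &\le (t-s)\,P_{t,s}\Big(\frac{\Gamma_s(u)}{u}\Big),\label{E9}\tag{{\bf E9}}\\
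P_{t,s}(u\log u)-P_{t,s}u\,\log P_{t,s}u
 &\ge (t-s)\,\frac{\Gamma_t(P_{t,s}u)}{P_{t,s}u}.\label{E10}\tag{{\bf E10}}
\end{align}
\item[\bf(iv)] For one, or equivalently every, $\alpha>1$, the dimension
independent Harnack inequality:
\begin{equation}\label{E11}\tag{{\bf E11}}
(P_{t,s}u)^\alpha(y)\le P_{t,s}(u^\alpha)(x)\,
\exp\Big(\frac{\alpha\,d_t^2(x,y)}{4(\alpha-1)(t-s)}\Big).
\end{equation}
\item[\bf(v)] The logarithmic Harnack inequality:
\begin{equation}\label{E12}\tag{{\bf E12}}
P_{t,s}(\log u)(x)\le \log P_{t,s}u(y)+\frac{d_t^2(x,y)}{4(t-s)}.
\end{equation}
\end{enumerate}
In this case the inequalities extend as follows: \eqref{E7} to $u\in\F$;
\eqref{E8} to $u\in L^2$; \eqref{E10} to $u\ge0$ with $u\log u\in L^1$;
\eqref{E9} to those among the latter with $\sqrt u\in\F$; and \eqref{E11},
\eqref{E12} to nonnegative $u\in L^1$. Here $\Gamma(w)/w$ means
$4\Gamma(\sqrt w)$.
\end{thm}

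This is \cite[Thm.~1.3]{KS} without its assumptions ({\bf A2.a--c}), ({\bf A3})
and ({\bf A5.a+b}). The classes $\A$ and $\A_+$ are contained in those used
there, and the last part of the theorem covers all the functions treated there.

The {\bf proof} is arranged as follows.
\begin{center}
\begin{tabular}{ll}
Section 2: & \eqref{E3} $\Leftrightarrow$ \eqref{E7} and
             \eqref{E3} $\Leftrightarrow$ \eqref{E8};\\
Section 3: & \eqref{E3} $\Rightarrow$ \eqref{E9} $\Rightarrow$ \eqref{E7} and
             \eqref{E3} $\Rightarrow$ \eqref{E10} $\Rightarrow$ \eqref{E8};\\
Section 4: & \eqref{E10} $\Rightarrow$ \eqref{E11} $\Rightarrow$ \eqref{E8} and
             \eqref{E10} $\Rightarrow$ \eqref{E12} $\Rightarrow$ \eqref{E8};\\
Section 5: & extension to the larger classes of functions.
\end{tabular}
\end{center}
The main step is Proposition \ref{key}. With $u_r=P_{r,s}u$, one needs to know
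that the Fisher information $P_{t,r}(\Gamma_r(u_r)/u_r)$ decreases in $r$. Its
derivative is a $\Gamma_2$-term, so we do not differentiate it. Instead we
approximate it by
\[
\frac1h\,P_{t,r+h}\Big(u_{r+h}\,\big(\log u_{r+h}-P_{r+h,r}\log u_r\big)\Big).
\]
For each fixed $h>0$, the derivative of this expression involves only $\Gamma$,
and \eqref{E3} bounds it from above by minus a square.

\medskip

The rescaling of \cite[Thm.~1.11]{KS18} gives the static version, as in
\cite{KS}.

\begin{cor}
Let $(X,d,m)$ be a geodesic {\rm RCD}$(K,\infty)$-space of finite mass with heat
semigroup $(P_r)$, and let $\kappa\in\R$. Then {\rm RCD}$(\kappa,\infty)$ is
equivalent to each of \eqref{E7}--\eqref{E12}, written for $P_r$, $\Gamma$, $d$
and all $r>0$, with $t-s$ replaced by $\int_0^re^{-2\kappa\rho}d\rho$ in
\eqref{E7} and \eqref{E9}, and by $\int_0^re^{2\kappa\rho}d\rho$ in the other four.
\end{cor}

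\begin{proof}
For $R>0$ let $\theta:(0,T)\to(0,R)$ be the inverse of
$r\mapsto\int_0^re^{-2\kappa\rho}d\rho$. Apply Theorem \ref{main} to
$d_t=e^{-\kappa\theta(t)}d$ and $m_t=m$. Here
$\Gamma_t=e^{2\kappa\theta(t)}\Gamma$ and $P_{t,s}=P_r$ with
$r=\theta(t)-\theta(s)$. So \eqref{E7}--\eqref{E12} take the stated form, and
\eqref{E3} becomes $\Gamma(P_ru)\le e^{-2\kappa r}P_r\Gamma(u)$. By \cite{AGS15},
this estimate for all $r>0$ is equivalent to RCD$(\kappa,\infty)$.
\end{proof}

\begin{remark}
a) We are not aware of an earlier occurrence of the argument for Proposition
\ref{key}. Its conclusion is classical in the smooth case \cite{BE,BGL}, and the
function $a\mapsto P_{b,a}\log u_a$ is familiar from proofs of the logarithmic
Harnack inequality, see \cite{BoGL,Wang} and \cite[Sec.~5]{KS}.

b) The other steps adapt known ideas, and we prove all of them. Lemma
\ref{interp} is the Bakry--\'Emery interpolation, also used in \cite{KS}.
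Section 2 is a time-dependent version of part of \cite[Cor.~2.3]{AGS15}. The
linearization in Theorem \ref{lin} is standard \cite{BGL}. Passing from a reverse
logarithmic Sobolev inequality to a Harnack inequality by varying the exponent
along a geodesic goes back to Arnaudon, Thalmaier \& Wang \cite{ATW09} and
Baudoin \& Bonnefont \cite{BB}; see also \cite{BEl,BY}. The linearization of the
logarithmic Harnack inequality is taken from \cite{ATW14}. For Lemma \ref{slope},
compare \cite{AGS15} and \cite[Lemma 2.1]{BY}.

c) We neither use nor reprove the $L^1$-gradient estimate of \cite{Ko}. The
constant $K$ in ({\bf A1.b}) plays no role in the proof of Theorem \ref{main}.
\end{remark}

\subsection{Preliminaries}

About the static spaces we need the following standard facts \cite{AGS14,AGMR}.
The space $\A$ is an algebra which contains the bounded Lipschitz functions. The
operator $\Gamma_t$ obeys the Leibniz and chain rules, and
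$\Gamma_t(u)=\Gamma_t(v)$ a.e.\ on $\{u=v\}$. For bounded Lipschitz $u$ we have
$\Gamma_t(u)\le(\lip_tu)^2$, where
$\lip_tu(x)=\limsup_{y\to x}|u(y)-u(x)|/d_t(x,y)$. Conversely, the
\emph{Sobolev-to-Lipschitz property} says that every $u\in\F$ with
$\Gamma_t(u)\le c^2$ has a version which is $c$-Lipschitz for $d_t$.

For each Borel set $B$, the functional $w\mapsto\int_B\Gamma_t(w)\,dm$ is convex
and continuous on $\F$, hence weakly lower semicontinuous. Therefore, for
$w_n\in\F$,
\begin{equation}\label{lsc}
w_n\to w\text{ in }L^2,\quad \Gamma_t(w_n)\le h_n,\quad h_n\to h\text{ in }L^1
\quad\Longrightarrow\quad w\in\F,\quad\Gamma_t(w)\le h.
\end{equation}

About the heat flow we need only linear parabolic theory, which does not involve
curvature. Define $P^*_{t,s}$ by
$\int g\,P_{t,s}u\,dm_t=\int u\,P^*_{t,s}g\,dm_s$.

\begin{Prop}[\cite{KS18,ADLO}]\label{heat}
Let $s\le t$.
\begin{enumerate}
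\item The operators $P_{t,s}$ preserve positivity, $P_{t,s}1=1$, and
$P_{t,r}P_{r,s}=P_{t,s}$. Both $P_{t,s}$ and $P^*_{t,s}$ are bounded on $L^p$ for
$1\le p\le\infty$, uniformly in $s,t$.
\item For $u,g\in\F$, the curves $u_r=P_{r,s}u$ and $g_r=P^*_{t,r}g$ belong to
$H^1((s,t);L^2)\cap\cC([s,t];\F)$. For a.e.\ $r$ and all $w\in\F$,
\[
\int w\,\partial_ru_r\,dm_r=-\E_r(u_r,w),\qquad
\int w\,\partial_r(g_re^{-f_r})\,dm=\E_r(g_r,w).
\]
Moreover, $\int_s^t\|\partial_ru_r\|_2^2\,dr\le C\|u\|_\F^2$ with $C$ independent
of $s,t,u$.
\end{enumerate}
\end{Prop}

See \cite[Thm.~2.12, Prop.~2.14]{KS18}. The regularity in part 2, including the
continuity in $\F$, is also a case of \cite[Thm.~4.2]{ADLO}. That theorem treats
$\dot u+B(r)A(r)u=0$ with initial value in $\F$, where $B(r)$ is uniformly bounded
and coercive on $L^2$, and $A(r)$ comes from a symmetric coercive form on $\F$,
Lipschitz in $r$, plus a bounded lower order term. Here $B(r)=e^{f_r}$, the forms
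$\E_r$ are Lipschitz in $r$ by ({\bf A1.a}) and \eqref{ellip}, and time is
reversed for $g_r$.

For $u\in\F$, part 2 gives
$\|P_{b',a}u-P_{b,a}u\|_2\le C|b'-b|^{1/2}\|u\|_\F$. Also,
$P_{b,a}u-P_{b,a'}u=P_{b,a'}(P_{a',a}u-u)$ for $a\le a'\le b$. By density it
follows that
\begin{equation}\label{joint}
(a,b)\mapsto P_{b,a}\ \text{ is strongly continuous on $L^1$, jointly in }a\le b.
\end{equation}
From now on, continuity, derivatives and integrals in time refer to $L^1$-valued
functions, and monotonicity refers to the a.e.\ order. Integration over Borel
sets shows that a function with nonpositive derivative is nonincreasing.

\begin{lma}\label{interp}
Let $u,v\in\A$, $u_r=P_{r,s}u$ and $v_r=P_{r,s}v$. Let $\Phi$ be smooth on a
compact interval containing the values of $u$. Then, for all $r\in[s,t]$,
\[
\frac d{dr}P_{t,r}\Phi(u_r)=-P_{t,r}\big(\Phi''(u_r)\Gamma_r(u_r)\big),\qquad
\frac d{dr}P_{t,r}(u_rv_r)=-2P_{t,r}\Gamma_r(u_r,v_r),
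\]
and the right-hand sides are continuous in $r$.
\end{lma}

\begin{proof}
By Proposition \ref{heat}, $u_r$ takes values in the same interval and is
continuous in $\F$. So $\Gamma_r(u_r)$ is continuous in $L^1$ by \eqref{ellip},
and \eqref{joint} gives the asserted continuity. For $g\in\A$ and
$g_r=P^*_{t,r}g$, the function
\[
r\mapsto\int g\,P_{t,r}\Phi(u_r)\,dm_t=\int\Phi(u_r)\,g_re^{-f_r}\,dm
\]
is absolutely continuous, with a.e.\ derivative
\[
\E_r\big(g_r,\Phi(u_r)\big)-\E_r\big(u_r,\Phi'(u_r)g_r\big)
=-\int g_r\,\Phi''(u_r)\Gamma_r(u_r)\,dm_r .
\]
Integrate in $r$. Since $g$ is arbitrary, we get the integrated form of the first
formula, and its integrand is continuous. The second formula follows from the
case $\Phi(z)=z^2$ by polarization.
\end{proof}

\section{The two local Poincar\'e inequalities}

Fix $s<t$ and $u\in\A$, and put $u_r=P_{r,s}u$ and
$\Psi(r)=P_{t,r}\Gamma_r(u_r)$. By Lemma \ref{interp}, $\Psi$ is continuous and
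\begin{equation}\label{var}
P_{t,s}(u^2)-(P_{t,s}u)^2=2\int_s^t\Psi(r)\,dr .
\end{equation}
So \eqref{E7} and \eqref{E8} compare the mean of $\Psi$ with
$\Psi(s)=P_{t,s}\Gamma_s(u)$ and with $\Psi(t)=\Gamma_t(P_{t,s}u)$, respectively.

\subsection{From the gradient estimate to both Poincar\'e inequalities}

\begin{thm}
\eqref{E3} implies \eqref{E7} and \eqref{E8}.
\end{thm}

\begin{proof}
Applying \eqref{E3} on $[r,t]$ and on $[s,r]$ gives
$\Psi(t)\le\Psi(r)\le\Psi(s)$. Insert this into \eqref{var}.
\end{proof}

\subsection{From either Poincar\'e inequality to the gradient estimate}

\begin{thm}
Each of \eqref{E7} and \eqref{E8} implies \eqref{E3}.
\end{thm}

\begin{proof}
Assume \eqref{E7} and let $M(r)=\frac1{t-r}\int_r^t\Psi$. For the function $u_r$
on the interval $[r,t]$, \eqref{E7} says that $M(r)\le\Psi(r)$. Hence
$M'(r)=\frac{M(r)-\Psi(r)}{t-r}\le0$, and
\[
\Psi(t)=M(t-)\le M(s)\le\Psi(s).
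\]
Assume instead \eqref{E8} and let $M(r)=\frac1{r-s}\int_s^r\Psi$. Applying
$P_{t,r}$ to \eqref{E8} on $[s,r]$ gives $\Psi(r)\le M(r)$. Hence
$M'(r)=\frac{\Psi(r)-M(r)}{r-s}\le0$, and
\[
\Psi(t)\le M(t)\le M(s+)=\Psi(s).
\]
In both cases \eqref{E3} holds for $u\in\A$. For $u\in\F$, apply it to
$u^n=(-n)\vee u\wedge n$, and use $\Gamma_s(u^n)\le\Gamma_s(u)$ and \eqref{lsc}.
\end{proof}

\section{The two local logarithmic Sobolev inequalities}

\subsection{From the gradient estimate to both logarithmic Sobolev inequalities}

Fix $s<t$ and $u\in\A_+$, and put $u_r=P_{r,s}u$ and
$J(r)=P_{t,r}\big(\Gamma_r(u_r)/u_r\big)$. By Lemma \ref{interp}, $J$ is
continuous and
\begin{equation}\label{ent}
P_{t,s}(u\log u)-P_{t,s}u\,\log P_{t,s}u=\int_s^tJ(r)\,dr .
\end{equation}

\begin{Prop}\label{key}
If \eqref{E3} holds, then $J$ is nonincreasing on $[s,t]$.
\end{Prop}

\begin{proof}
For $s\le a\le b\le t$ put $\phi_a=\log u_a\in\A$, $\phi_{b,a}=P_{b,a}\phi_a$, and
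\[
N(a,b)=P_{t,b}\big(u_b\,(\phi_b-\phi_{b,a})\big).
\]
Lemma \ref{interp} with $\Phi=\log$ and final time $b$ gives
$\partial_a\phi_{b,a}=P_{b,a}\Gamma_a(\phi_a)$. Hence
\begin{equation}\label{da}
\partial_aN=-P_{t,b}\big(u_b\,P_{b,a}\Gamma_a(\phi_a)\big).
\end{equation}
For fixed $a$, both $b\mapsto u_b$ and $b\mapsto\phi_{b,a}$ are heat flows
starting in $\A$. Apply the first formula of Lemma \ref{interp} to
$u_b\phi_b=u_b\log u_b$, and the second one to $u_b\phi_{b,a}$. Since
$\Gamma_b(u_b,\cdot)=u_b\Gamma_b(\phi_b,\cdot)$, we obtain
\begin{equation}\label{db}
\partial_bN=-P_{t,b}\Big(u_b\,\big[\Gamma_b(\phi_b)
-2\Gamma_b(\phi_b,\phi_{b,a})\big]\Big).
\end{equation}
By \eqref{E3} for the function $\phi_a$, we have
$P_{b,a}\Gamma_a(\phi_a)\ge\Gamma_b(\phi_{b,a})$. This completes the square in
the sum of \eqref{da} and \eqref{db}:
\[
\partial_aN+\partial_bN\le-P_{t,b}\big(u_b\,\Gamma_b(\phi_b-\phi_{b,a})\big)\le0 .
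\]

The right-hand side of \eqref{da} is jointly continuous in $(a,b)$. This follows
from \eqref{joint}, because $\Gamma_a(\phi_a)=\Gamma_a(u_a)/u_a^2$ and $u_b$ are
continuous in $L^1$ and $u_b$ is uniformly bounded. For $s<a<b<t$ and small
$|\delta|$, write
\[
N(a+\delta,b+\delta)-N(a,b)
=\int_a^{a+\delta}\partial_aN(q,b+\delta)\,dq+N(a,b+\delta)-N(a,b).
\]
This shows that $r\mapsto N(r,r+h)$ is differentiable on $(s,t-h)$ for each
$h>0$, with derivative $\partial_aN+\partial_bN$. So it is nonincreasing. Finally,
since $N(b,b)=0$,
\[
\frac1hN(r,r+h)=-\frac1h\int_r^{r+h}\partial_aN(q,r+h)\,dq
\ \xrightarrow{\ h\to0\ }\ P_{t,r}\big(u_r\Gamma_r(\phi_r)\big)=J(r).
\]
Thus $J$ is nonincreasing on $(s,t)$, and by continuity on $[s,t]$.
\end{proof}

\begin{thm}
\eqref{E3} implies \eqref{E9} and \eqref{E10}.
\end{thm}

\begin{proof}
Insert $J(t)\le J(r)\le J(s)$ into \eqref{ent}.
\end{proof}

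\subsection{From logarithmic Sobolev to Poincar\'e inequalities}

\begin{thm}\label{lin}
\eqref{E9} implies \eqref{E7}, and \eqref{E10} implies \eqref{E8}.
\end{thm}

\begin{proof}
Take $u=1+\eps v$ with $v\in\A$ and $\eps$ small. Since
$(1+z)\log(1+z)=z+z^2/2+O(|z|^3)$, the common left-hand side of \eqref{E9} and
\eqref{E10} equals
\[
\frac{\eps^2}2\big(P_{t,s}(v^2)-(P_{t,s}v)^2\big)+O(|\eps|^3),
\]
with the error measured in $L^\infty$. The right-hand sides are
$\eps^2(1+O(|\eps|))(t-s)$ times $P_{t,s}\Gamma_s(v)$ and $\Gamma_t(P_{t,s}v)$,
respectively. Divide by $\eps^2$ and let $\eps\to0$.
\end{proof}

\section{The Harnack inequalities}

In this section $s<t$ are fixed. We write $P=P_{t,s}$ and $\tau=t-s$, and we drop
the index $t$ from $d_t$, $\Gamma_t$ and $\lip_t$. For $v\in\A$ put
\[
G_a=\frac1a\log P(e^{av})\quad(a>0),\qquad G_0=Pv .
\]
For $0\le p<q$ consider the inequality
\begin{equation}\label{H}\tag{$\mathbf{H}_{p,q}$}
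G_p(y)\le G_q(x)+\frac{d^2(x,y)}{4\tau(q-p)}\qquad\text{for all }v\in\A .
\end{equation}
With $u=e^v$, which ranges over $\A_+$, the case $(p,q)=(1,\alpha)$ is
\eqref{E11} and the case $(p,q)=(0,1)$ is \eqref{E12}.

\subsection{From the reverse logarithmic Sobolev to the Harnack inequalities}

\begin{lma}\label{slope}
Let $w$ be bounded and Lipschitz, and let $h$ be continuous. If $\Gamma(w)\le h$
a.e., then $(\lip w)^2\le h$ everywhere.
\end{lma}

\begin{proof}
Fix $x$ and $c>\sqrt{h(x)}$, and choose $R>0$ with $h<c^2$ on $B_R(x)$. Put
$\chi=c\,(R-d(x,\cdot))^+$ and $\tilde w=(-\chi)\vee(w-w(x))\wedge\chi$. By
locality, $\Gamma(\tilde w)\le c^2$ a.e. So the continuous function $\tilde w$ is
$c$-Lipschitz. It agrees with $w-w(x)$ near $x$, whence $\lip w(x)\le c$.
\end{proof}

\begin{thm}
\eqref{E10} implies \eqref{H} for all $0\le p<q$.
\end{thm}

\begin{proof}
By Theorem \ref{lin}, \eqref{E8} holds. So
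$\Gamma(Pw)\le\|w\|_\infty^2/(2\tau)$ for $w\in\A$, and $Pw$ has a Lipschitz
version, which we use. Then $P$ is a contraction from $(\A,\|\cdot\|_\infty)$ to
$\cC_b(X)$. Hence each $G_a$ is Lipschitz, and $a\mapsto G_a\in\cC_b(X)$ is
continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. In
particular, we may assume $p>0$.

With $w=e^{av}$, inequality \eqref{E10} gives
\[
\partial_aG_a=\frac{P(w\log w)-Pw\,\log Pw}{a^2\,Pw}
\ge\tau\,\frac{\Gamma(Pw)}{a^2(Pw)^2}=\tau\,\Gamma(G_a)\qquad\text{a.e.}
\]
By Lemma \ref{slope}, $\partial_aG_a\ge\tau(\lip G_a)^2$ everywhere. Let
$\gamma:[p,q]\to X$ be a geodesic from $y$ to $x$ with constant speed
$\sigma=d(x,y)/(q-p)$. At every $a\in[p,q)$, the lower right Dini derivative of
the continuous function $a\mapsto G_a(\gamma_a)$ is at least
\[
\big(\partial_aG_a-\sigma\lip G_a\big)(\gamma_a)
\ge\inf_{z\in\R}\,(\tau z^2-\sigma z)=-\frac{\sigma^2}{4\tau}.
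\]
Therefore $G_q(x)-G_p(y)\ge-(q-p)\sigma^2/(4\tau)$, which is \eqref{H}.
\end{proof}

\subsection{From a Harnack inequality to the reverse Poincar\'e inequality}

\begin{thm}
If \eqref{H} holds $m\otimes m$-a.e.\ for one pair $0\le p<q$, then \eqref{E8}
holds.
\end{thm}

\begin{proof}
Let $v\in\A$ and $V=P(v^2)-(Pv)^2$. For $|\eps|\le1$ and $a\in\{p,q\}$, the
function $G_a$ associated with $\eps v$ equals
$\eps Pv+\frac{a\eps^2}2V+O(|\eps|^3)$ in $L^\infty$. Thus
\begin{equation}\label{taylor}
\eps\big(Pv(y)-Pv(x)\big)\le\frac{\eps^2}2\big(qV(x)-pV(y)\big)
+\frac{d^2(x,y)}{4\tau(q-p)}+C|\eps|^3 .
\end{equation}
For a.e.\ $(x,y)$ this holds for all rational $\eps\in[-1,1]$, and hence for all
$\eps\in[-1,1]$.

Choose $\eps=\pm d(x,y)$ when $d(x,y)\le1$, and use that $Pv$ is bounded
otherwise. This gives $|Pv(y)-Pv(x)|\le C'd(x,y)$ for a.e.\ $(x,y)$. By Fubini's
theorem, for $x,x'$ outside a null set we have
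\[
|Pv(x)-Pv(x')|\le C'\big(d(x,y)+d(y,x')\big)\qquad\text{for a.e.\ }y.
\]
As $m$ has full support, we can let $y\to x$. So $Pv$ has a Lipschitz version.
The same applies to $P(v^2)$, since $v^2\in\A$. With these versions, $V$ is
continuous and \eqref{taylor} holds for all $x,y$.

Now fix $\lambda>0$ and choose $\eps=\pm\lambda\,d(x,y)$. Divide by
$\lambda\,d^2(x,y)$ and let $y\to x$:
\[
\lip(Pv)(x)\le\frac{\lambda(q-p)}2\,V(x)+\frac1{4\tau\lambda(q-p)} .
\]
The infimum over $\lambda$ is $\sqrt{V(x)/(2\tau)}$. Hence
$2\tau\,\Gamma(Pv)\le2\tau\,(\lip Pv)^2\le V$.
\end{proof}

This completes the proof of the equivalences in Theorem \ref{main}.

\section{Larger classes of functions}

It remains to prove the last part of Theorem \ref{main}. We keep the notation
$P=P_{t,s}$.

\medskip
\noindent\emph{Poincar\'e inequalities.}
The map $u\mapsto P(u^2)-(Pu)^2$ is continuous from $L^2$ to $L^1$. So \eqref{E7}
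extends to $\F$ by truncation. By \eqref{lsc} and the density of $\A$,
\eqref{E8} extends to $L^2$.

\medskip
\noindent\emph{Logarithmic Sobolev inequalities.}
Put $\eta(z)=z\log z$ and $\Ent(u)=P\eta(u)-\eta(Pu)$. Let $u\ge0$ with
$\eta(u)\in L^1$, and suppose that $w^n\in\A_+$ satisfy
\begin{equation}\label{approx}
w^n\to u\quad\text{and}\quad\eta(w^n)\to\eta(u)\qquad\text{in }L^1 .
\end{equation}
By \eqref{ent}, $-1\le\eta(Pw^n)\le P\eta(w^n)$, and the upper bound converges in
$L^1$. Dominated convergence therefore gives $\Ent(w^n)\to\Ent(u)$ in $L^1$.
Moreover, $\sqrt{Pw^n}\to\sqrt{Pu}$ in $L^2$.

The truncations $u^n=\frac1n\vee u\wedge n$ have the convergence properties
\eqref{approx}. If $\sqrt u\in\F$, they lie in $\A_+$ and
$\Gamma_s(\sqrt{u^n})\le\Gamma_s(\sqrt u)$, so \eqref{E9} passes to the limit. For
general $u$, approximate each $u^n$ in $L^1$ by Lipschitz functions with values
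in $[\frac1n,n]$. A diagonal sequence lies in $\A_+$ and satisfies
\eqref{approx}, so \eqref{E10} follows from \eqref{lsc}.

\medskip
\noindent\emph{Harnack inequalities.}
Let $u\in L^1$ be nonnegative. The quantities $P(u^\alpha)\in[0,\infty]$ and
$P(\log u)\in[-\infty,\infty)$ are defined by monotone convergence. The same
Lipschitz approximation, along a.e.\ convergent subsequences, gives \eqref{E11}
and \eqref{E12} for each truncation $u^n$. Now $Pu^n\to Pu$ in $L^1$, and
\[
(u^n)^\alpha\le u^\alpha+n^{-\alpha},\qquad
\log u^n\ge\log u-(\log u-\log n)^+,
\]
where $(\log u-\log n)^+\to0$ in $L^1$. Letting $n\to\infty$ along a subsequence
yields both inequalities for $u$. \qed

\end{document}
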